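\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\mad}{mad}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}

\title{Partitioning sparse graphs into independent sets and graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a,b\ge 1$ and $1\le d_1\le\dots\le d_a$. We look for the largest maximum average degree that guarantees a vertex partition into $b$ independent sets and $a$ sets inducing graphs of maximum degree at most $d_1,\dots,d_a$. When $d_1\ge 2a+2b+3$ and every other $d_i$ is larger than $d_1$, we prove that this threshold is exactly $2a+b-\frac{2}{(b+1)(d_1+1)}$. When $d_1=\dots=d_a=d\ge 2a+2b+4$, the case studied by Dorbec, Kaiser, Montassier and Raspaud, we prove that it is $2a+b-\frac{2}{(b+1)d}+O(d^{-a-1})$.
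\end{abstract}

\section{Introduction}

Graphs are finite and simple, except where we speak of multigraphs. Given classes of graphs ${\cal G}_1,\dots,{\cal G}_k$, a \emph{$({\cal G}_1,\dots,{\cal G}_k)$-partition} of a graph $G$ splits $V(G)$ into possibly empty sets $V_1,\dots,V_k$ with $G[V_i]\in{\cal G}_i$ for every $i$. Three kinds of classes will be used:
\begin{itemize}
\item $\Delta_d$, the graphs of maximum degree at most $d$;
\item ${\cal D}_k$, the $k$-degenerate graphs, whose vertices can be ordered so that each has at most $k$ earlier neighbours;
\item ${\cal K}_b$, the graphs with no clique on $b+1$ vertices.
\end{itemize}
A $(\Delta_{d_1},\dots,\Delta_{d_k})$-partition is also called a \emph{$(d_1,\dots,d_k)$-colouring}, and the $d_i$ are its \emph{defects}. Every graph of ${\cal D}_{b-1}$ splits into $b$ independent sets, and every graph that splits in this way is in ${\cal K}_b$.

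We write $e(S)$ for the number of edges with both ends in a set $S$. The \emph{maximum average degree} $\mad(G)$ is the largest value of $2e(S)/|S|$ over non-empty $S\subseteq V(G)$. For integers $a,b\ge1$ and $1\le d_1\le\dots\le d_a$, let $f(d_1,\dots,d_a;b)$ be the supremum of the numbers $m$ such that every graph $G$ with $\mad(G)\le m$ has a $(d_1,\dots,d_a,0,\dots,0)$-colouring with $b$ zeros.

Much is known about colourings with two colours. Borodin and Kostochka proved that $f(1;1)=\frac{12}{5}$~\cite{BK11} and that $f(d;1)=3-\frac1{d+1}$ for $d\ge2$~\cite{BK14}. In~\cite{BK14} they also found the threshold for $(j,k)$-colourings with $k\ge 2j+2$, and Borodin, Kostochka and Yancey~\cite{BKY} found it for $(1,1)$-colourings. For three colours, a theorem of Choi, Kostochka and Yancey~\cite{CKY} on partitions into two forests gives $f(d;2)\ge 4-\frac{2}{3(d+1)}$ for $d\ge 2$.

With more colours, the known bounds are further apart. Equal defects were studied by Havet and Sereni~\cite{HS} and by Hendrey and Wood~\cite{HW}. Dorbec, Kaiser, Montassier and Raspaud~\cite{DKMR} took $a$ defects equal to $d$ together with $b$ zeros. With $N=(b+1)(d+1)$, their bounds are
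\[
a+b+\frac{da(a+1)}{(a+d+1)(a+1)+ab}\ \le\ f(d,\dots,d;b)\ \le\ 2a+b-\frac{2}{N-1}+\frac{2a+2}{N^{a+1}-1}.
\]
Kopreski and Yu~\cite{KY} raised the lower bound for $d=1$. Recently, Grzesik, Kopfov\'a, Kucheriya, Li and Prorok~\cite{GKKLP} obtained
\[
f(d_1,\dots,d_a;b)\ \ge\ 2a+b-\sum_{i=1}^a\frac{2}{d_i+2},
\]
which is the best general lower bound that we know of. For equal and large defects, the two best estimates of $2a+b-f$ thus differ by a factor of about $a(b+1)$.

We close this gap with the following two theorems.

\begin{theo}\label{t-main}
Let $a,b\ge1$ and $d\ge 2a+2b+4$ be integers. Every graph $G$ with
\[
\mad(G)\le 2a+b-\frac{2}{(b+1)d}
\]
has a $(\Delta_{d-1},\Delta_d,\dots,\Delta_d,{\cal D}_{b-1})$-partition, in which $\Delta_d$ appears $a-1$ times.
\end{theo}

\begin{theo}\label{t-sharp}
Let $a,b\ge1$ and $1\le d_1\le\dots\le d_a$ be integers. Call a graph \emph{bad} if it has no $(\Delta_{d_1},\dots,\Delta_{d_a},{\cal K}_b)$-partition.
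\begin{enumerate}
\item For every $\eta>0$, some bad graph $G$ satisfies
\[
\mad(G)<2a+b-\frac{2}{(b+1)(d_1+1)}+\eta .
\]
\item If $d_1=\dots=d_j=d$, where $1\le j\le\min(a,d)$, then some bad graph $G$ satisfies
\[
\mad(G)\le 2a+b-\frac{2}{(b+1)d}+\frac{2(j+1)}{(b+1)\big((d+1)^{j+1}-1\big)} .
\]
\end{enumerate}
\end{theo}

Together they give the threshold whenever the positive defects are large.

\begin{cor}\label{c-main}
Let $a,b\ge1$ and $1\le d_1\le\dots\le d_a$ be integers.
\begin{enumerate}
\item If $d_1\ge 2a+2b+3$ and $d_i>d_1$ for all $i\ge2$, then
\[
f(d_1,\dots,d_a;b)=2a+b-\frac{2}{(b+1)(d_1+1)} .
\]
\item If $d_1=\dots=d_j=d\ge 2a+2b+4$, where $1\le j\le a$, then
\[
0\le f(d_1,\dots,d_a;b)-\Big(2a+b-\frac{2}{(b+1)d}\Big)\le\frac{2(j+1)}{(b+1)\big((d+1)^{j+1}-1\big)} .
\]
\item Let $D\ge 2a+2b+4$ be real. The least $d$ such that every graph $G$ with $\mad(G)\le 2a+b-\frac{2}{(b+1)D}$ has a $(d,\dots,d,0,\dots,0)$-colouring, with $a$ entries $d$ and $b$ zeros, is $\lceil D\rceil-1$ or $\lceil D\rceil$.
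\end{enumerate}
\end{cor}

Corollary~\ref{c-main}.1 combines Theorem~\ref{t-main} for $d=d_1+1$ with Theorem~\ref{t-sharp}.1, and Corollary~\ref{c-main}.2 combines it with Theorem~\ref{t-sharp}.2. For Corollary~\ref{c-main}.3, apply Theorem~\ref{t-main} with $d=\lceil D\rceil$, and Theorem~\ref{t-sharp}.1 with all defects equal to $\lceil D\rceil-2$.

In Corollary~\ref{c-main}.1 the threshold does not depend on $d_2,\dots,d_a$. For $j=a\ge2$, Corollary~\ref{c-main}.2 improves both bounds of~\cite{DKMR}. The corollary remains true if the $b$ independent sets are replaced by any class between ${\cal D}_{b-1}$ and ${\cal K}_b$, such as unions of $b/2$ induced forests when $b$ is even.

Two things are left open. When the smallest positive defect is repeated, we find the threshold only up to the error term above. We also need the defects to be large. Some condition of this kind is necessary, since $f(1;1)=\frac{12}5<\frac52$. Table~\ref{tab1} compares the old and new bounds.

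\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|}
\hline
Parameters & Value of $2a+b-f$ & References\\ \hline
$a=b=1$, $d_1\ge2$ & $\frac1{d_1+1}$ & \cite{BK14}\\ \hline
$a=1$, $b=2$, $d_1\ge2$ & at most $\frac2{3(d_1+1)}$ & \cite{CKY}\\ \hline
all parameters & at most $\sum_i\frac{2}{d_i+2}$ & \cite{GKKLP}\\ \hline
all $d_i=d$ & at least $\frac2{N-1}-\frac{2a+2}{N^{a+1}-1}$ & \cite{DKMR}\\ \hline
$2a+2b+3\le d_1<d_2$ & $\frac{2}{(b+1)(d_1+1)}$ & Corollary~\ref{c-main}.1\\ \hline
all $d_i=d\ge2a+2b+4$ & $\frac{2}{(b+1)d}-O(d^{-a-1})$ & Corollary~\ref{c-main}.2\\ \hline
\end{tabular}
\caption{Bounds on the threshold $f=f(d_1,\dots,d_a;b)$.}
\label{tab1}
\end{table}

\section{Proof of Theorem~\ref{t-main}}

Fix $a$, $b$, $d$ and $G$ as in the theorem, and set
\[
M=ad+\frac{bd}{2}-\frac1{b+1},\qquad p=\Big\lfloor\frac d2\Big\rfloor+1 .
\]
The hypothesis on $G$ says that $d\cdot e(S)\le M|S|$ for every $S\subseteq V(G)$. We will also use that
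\begin{equation}\label{e-p}
p\ge\frac d2+\frac12\qquad\text{and}\qquad \frac d2-1\le d-p<\frac d2 .
\end{equation}

A \emph{sharing} of a graph assigns to each edge $uv$ two non-negative numbers $s(u,v)$ and $s(v,u)$ with sum $d$. We call $s(u,v)$ the \emph{share} of $u$ in this edge. The \emph{load} $s(u)$ is the sum of the shares of $u$. A sharing is \emph{integral} if all the shares are integers.

A \emph{level function} is a map $\lambda$ from the vertices to the integers. An edge is \emph{flat} if its ends have the same level, and these ends are then \emph{flat neighbours}. Any other edge $uv$ is \emph{sloped}. If $\lambda(u)>\lambda(v)$, then $u$ is its \emph{upper end} and an \emph{upper neighbour} of $v$, while $v$ is its \emph{lower end} and a \emph{lower neighbour} of $u$. A \emph{plateau} is the vertex set of a connected component of the spanning subgraph formed by the flat edges.

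The proof has three steps. We first find a sharing with small loads that is compatible with a level function. We then extract the degenerate part, plateau by plateau. Finally we extract the parts of bounded degree one at a time, each of them paying for about $d$ units of the load of every remaining vertex.

The starting point is the orientation theorem below. Orientation theorems were applied to vertex partitions of sparse graphs by Dross, Montassier and Pinlou~\cite{DMP}, who used them to control a global transfer of charge. Choosing a degenerate set greedily along a fractional orientation is an idea of Nadara and Smulewicz~\cite{NS}, and vertex labels compatible with a fractional orientation also appear in~\cite{GKKLP}.

\begin{theo}[Hakimi~\cite{Hak}; Frank and Gy\'arf\'as~\cite{FG}]\label{t-orient}
Let $k\ge0$ be an integer. A multigraph has an orientation with all out-degrees at most $k$ if and only if $e(S)\le k|S|$ for every set $S$ of vertices.
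\end{theo}

We also need the integrality of circulations (see~\cite[Chapter~11]{Sch}): for every real circulation in a digraph there is an integral circulation obtained by rounding the value of each arc up or down.

\begin{lemm}\label{l-levels}
The graph $G$ has a level function $\lambda$ and an integral sharing $s$ such that:
\begin{enumerate}[label=(\alph*)]
\item both shares of a flat edge are at least $d-p$;
\item the share of the upper end of a sloped edge is at least $p$, and it equals $d$ if the levels of the two ends differ by at least $2$;
\item $s(v)<M+1$ for every vertex $v$, and $\sum_{v\in Q}s(v)<M|Q|+1$ for every plateau $Q$.
\end{enumerate}
\end{lemm}

\begin{proof}
Replace each edge by $2(b+1)d$ parallel edges and apply Theorem~\ref{t-orient} with the integer $k=2(b+1)M$. Count the arcs leaving each end of an edge and divide by $2(b+1)$. This gives a sharing of $G$ with all loads at most $M$. Such sharings form a compact set, so one of them, say $s_0$, minimises
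\[
\Psi=\sum_{uv\in E(G)}\max\{0,\ s_0(u,v)-p,\ s_0(v,u)-p\}.
\]

Form a digraph on $V(G)$ with an arc $(u,v)$ whenever $uv\in E(G)$ and $s_0(u,v)>0$. Give this arc cost $-1$ if $s_0(u,v)>p$, cost $1$ if $s_0(v,u)\ge p$, and cost $0$ otherwise. Moving a small amount $\delta>0$ of the edge $uv$ from $u$ to $v$ changes $\Psi$ by $\delta$ times the cost of $(u,v)$.

No directed cycle has negative cost. For cycles of length $2$, this holds because the reverse of an arc of cost $-1$ has cost $1$ if it exists. Along a longer cycle of negative cost, we could move $\delta$ on every arc, which would preserve the loads and decrease $\Psi$. We may therefore define $\lambda(v)$ as the least cost of a directed walk ending at $v$, the trivial walk included. For every arc $(u,v)$,
\begin{equation}\label{e-pot}
\lambda(v)\le\lambda(u)+\mathrm{cost}(u,v).
\end{equation}

By \eqref{e-pot}, no arc of cost $-1$ lies on a flat edge. So both shares of a flat edge are at most $p$, and $s_0$ satisfies (a). Now let $uv$ be an edge with $\lambda(u)>\lambda(v)$. If $s_0(v,u)=0$, then $s_0(u,v)=d\ge p$. Otherwise $(v,u)$ is an arc, and \eqref{e-pot} shows that its cost is $1$ and that $\lambda(u)=\lambda(v)+1$. In particular $s_0(u,v)\ge p$. Hence $s_0$ satisfies (b).

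It remains to round $s_0$. Consider a network with a node $o$ and one node for each edge, each vertex and each plateau of $G$. Send $d$ from $o$ to each edge, send from each edge to each of its ends the share of that end, send the load of each vertex to its plateau, and send the total load of each plateau to $o$. This is a circulation. Rounding it gives an integral sharing $s$. Properties (a) and (b) are preserved because $d-p$, $p$ and $d$ are integers. The load of each vertex and the total load of each plateau increase by less than $1$, which gives (c).
\end{proof}

From now on, $\lambda$ and $s$ are given by Lemma~\ref{l-levels}. For a set $R\subseteq V(G)$ and a vertex $v\in R$, let $n(v)$ be the number of flat neighbours of $v$ in $R$, and let $r(v)$ be the sum of the shares of $v$ in the sloped edges of $G[R]$.

\begin{lemm}\label{l-degen}
There is a partition $(B,R)$ of $V(G)$ such that $G[B]$ is $(b-1)$-degenerate and every $v\in R$ satisfies $r(v)+a\,n(v)<ad$.
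\end{lemm}

\begin{proof}
We treat the plateaus in non-decreasing order of level. Let $Q$ be the current plateau. For $v\in Q$, let $m(v)$ be the number of flat neighbours of $v$, and let $\beta(v)$ be the number of its lower neighbours in $B$. Let $r^*(v)$ be the load of $v$ minus its shares in the edges to these $m(v)+\beta(v)$ neighbours. Whatever we do later, if $v$ ends up in $R$ then $r(v)\le r^*(v)$. Call $Q$ \emph{tight} if $m(v)+\beta(v)=b$ for all $v\in Q$.

We claim that a tight plateau contains a vertex $v$ with $r^*(v)<ad$. The shares in the flat edges of $Q$ add up to $\frac d2\sum_{v\in Q} m(v)$. By Lemma~\ref{l-levels}(b),(c) and \eqref{e-p},
\begin{align*}
\sum_{v\in Q}r^*(v)&<M|Q|+1-\frac d2\sum_{v\in Q}m(v)-\Big(\frac d2+\frac12\Big)\sum_{v\in Q}\beta(v)\\
&=ad|Q|+1-\frac{|Q|}{b+1}-\frac12\sum_{v\in Q}\beta(v).
\end{align*}
So it is enough to check that $\frac{|Q|}{b+1}+\frac12\sum_{v\in Q}\beta(v)\ge1$. This is clear if $|Q|\ge b+1$. If $2\le|Q|\le b$, then every $v\in Q$ has $m(v)\le b-1$, and hence $\beta(v)\ge1$. If $|Q|=1$, the quantity equals $\frac1{b+1}+\frac b2\ge1$. The claim follows.

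Choose a \emph{root} of $Q$ as follows. If $Q$ is tight, take a vertex with $r^*(v)<ad$. Otherwise take a vertex with $m(v)+\beta(v)\ne b$. Go through the vertices of $Q$ in non-increasing order of distance from the root in $G[Q]$. Put a vertex in $B$ if at most $b-1$ of its neighbours are already in $B$, and put it in $R$ otherwise. Once all plateaus are treated, the order of insertion shows that $G[B]$ is $(b-1)$-degenerate.

Let $v\in R\cap Q$ and $x=m(v)+\beta(v)-b$. When $v$ was treated, at least $b$ of its flat or lower neighbours were in $B$. Therefore $0\le n(v)\le x$.

Suppose that $x=0$. Then all flat neighbours of $v$ were treated before $v$, so $v$ is the root. Since $m(v)+\beta(v)=b$, the plateau $Q$ is tight. Thus $r(v)\le r^*(v)<ad$ and $n(v)=0$, as required.

Suppose that $x\ge1$. Each of the $b+x$ shares subtracted in $r^*(v)$ is at least $d-p\ge\frac d2-1$. Hence
\[
r(v)+a\,n(v)<M+1-(b+x)\Big(\frac d2-1\Big)+ax<ad+b+1-x\Big(\frac d2-1-a\Big).
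\]
Since $d\ge2a+2b+4$, we have $\frac d2-1-a\ge b+1$, and the right-hand side is at most $ad$.
\end{proof}

\subsection*{Colouring procedure}

It remains to split $R$. The next lemma deals with the sloped edges.

\begin{lemm}\label{l-peel}
Let $H$ be a graph with a level function $\lambda$ for which every edge is sloped. Let $\sigma$ be an integral sharing of $H$ such that
\begin{itemize}
\item[$(*)$] the share of the lower end of each edge is at most $\frac d2$, and it is $0$ if the levels of the two ends differ by at least $2$.
\end{itemize}
Let $k\ge1$ and $c:V(H)\to\{1,\dots,d\}$ satisfy $\sigma(v)<k\,c(v)$ for every vertex $v$. Then $V(H)$ has a partition $V_1,\dots,V_k$ in which each $v\in V_1$ has at most $c(v)-1$ neighbours in $V_1$, and each $v\in V_i$ with $i\ge2$ has at most $c(v)$ neighbours in $V_i$.
\end{lemm}

\begin{proof}
We use induction on $k$. If $k=1$, every load is less than $d$, so every share lies between $1$ and $d-1$. The degree of $v$ is then at most $\sigma(v)\le c(v)-1$.

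Let $k\ge2$. We build a set $C$, which will be $V_k$, by going through the levels in increasing order. Assume that $C$ is settled below level $i$. For a vertex $v$ of level $i$, let $t(v)$ be the number of its lower neighbours in $C$. Call $v$ \emph{eligible} if $t(v)=0$, or if $t(v)=1$ and its lower neighbour $w\in C$ has $\sigma(w,v)\ge1$. Level $i$ is treated in two steps.
\begin{enumerate}
\item Add all eligible vertices of level $i$ to $C$.
\item Say that an upper neighbour $u$ of a vertex $v\in C$ of level $i$ \emph{threatens} $v$ if $\sigma(v,u)\ge1$ and $v$ is currently the only lower neighbour of $u$ in $C$. As long as some $v\in C$ of level $i$ is threatened by more than $c(v)-t(v)$ vertices, \emph{assign} these vertices to $v$ and remove $v$ from $C$.
\end{enumerate}
By $(*)$, a vertex $u$ that threatens a vertex of level $i$ has level $i+1$. So none of its lower neighbours is added to $C$ afterwards. Consequently,
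\begin{itemize}
\item[$(**)$] each vertex is assigned at most once, and an assigned vertex has no lower neighbour in the final set $C$.
\end{itemize}

Let $v$ belong to the final set $C$, and let $u\in C$ be an upper neighbour of $v$. Since $u$ is eligible, $v$ is its only lower neighbour in $C$ and $\sigma(v,u)\ge1$. Thus $u$ threatens $v$ at the end of Step~2 for the level of $v$. There are at most $c(v)-t(v)$ such vertices $u$, so $v$ has at most $c(v)$ neighbours in $C$.

Now define a sharing $\sigma'$ of $H-C$. Start from the restriction of $\sigma$. For each $u\notin C$ that is assigned to a vertex $v$, move one unit of the edge $uv$ from $v$ to $u$. This is possible because $v\notin C$ and $\sigma(v,u)\ge1$. The shares of lower ends do not increase, so $\sigma'$ is integral and satisfies $(*)$. We claim that every $v\notin C$ has
\begin{equation}\label{e-drop}
\sigma'(v)\le\sigma(v)-c(v).
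\end{equation}

First let $v$ be ineligible. Either it has two lower neighbours in $C$ and a share at least $\frac d2$ in each of the two edges, or it has one lower neighbour in $C$ and a share $d$ in that edge. Deleting $C$ therefore lowers its load by at least $d\ge c(v)$. By $(**)$, $v$ is not assigned, so it gains nothing.

Now let $v$ be eligible. It was removed in Step~2, so at least $c(v)-t(v)+1$ vertices $u$ are assigned to it. For each of them, $v$ loses at least one unit on the edge $uv$: the edge is deleted if $u\in C$, and a unit is moved otherwise. By $(**)$, $v$ gains at most one unit, and it gains nothing if $t(v)=1$. Its gain is thus at most $1-t(v)$. This proves \eqref{e-drop}.

By \eqref{e-drop}, $\sigma'(v)<(k-1)c(v)$ for every vertex $v$ of $H-C$. The induction hypothesis gives $V_1,\dots,V_{k-1}$, and we set $V_k=C$.
\end{proof}

Take the partition $(B,R)$ of Lemma~\ref{l-degen}. Let $H$ be $G[R]$ without its flat edges, and let $\sigma$ be the restriction of $s$ to $H$. It satisfies $(*)$ by Lemma~\ref{l-levels}(b) and \eqref{e-p}. Put $c(v)=d-n(v)$. Lemma~\ref{l-degen} gives $0\le\sigma(v)=r(v)<a\,c(v)$, and in particular $c(v)\ge1$.

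Apply Lemma~\ref{l-peel} with $k=a$. Restoring the flat edges gives each vertex $v$ at most $n(v)$ new neighbours in its own part. Hence $G[V_1]\in\Delta_{d-1}$, $G[V_i]\in\Delta_d$ for $2\le i\le a$, and $G[B]\in{\cal D}_{b-1}$. Theorem~\ref{t-main} is proved.

\section{Proof of Theorem~\ref{t-sharp}}

In this section, a \emph{partition} is a $(\Delta_{d_1},\dots,\Delta_{d_a},{\cal K}_b)$-partition, and its parts are written $V_1,\dots,V_a,B$. As in earlier constructions~\cite{BK14,DKMR}, we use cliques on $b+1$ vertices to force vertices out of $B$. We begin by showing that some of the other parts can be forbidden at a vertex, at the price of one edge each.

A \emph{gadget} is a graph $W$ together with a set $F(v)\subseteq\{1,\dots,a\}$ for each vertex $v$. The gadget is \emph{bad} if every partition of $W$ has a vertex $v\in V_i$ with $i\in F(v)$. It is \emph{$\mu$-sparse} if
\[
e(S)+\sum_{v\in S}|F(v)|\le\mu|S|\qquad\text{for every }S\subseteq V(W).
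\]
To check this, we will split each edge into two non-negative parts with sum $1$, one for each end. The \emph{weight} of $v$ is then $|F(v)|$ plus the sum of its parts. If all weights are at most $\mu$, the gadget is $\mu$-sparse.

\begin{lemm}\label{l-host}
Let $\mu\ge a-1+\frac b2$. If there is a bad $\mu$-sparse gadget, then there is a bad graph $G$ with $\mad(G)\le2\mu$.
\end{lemm}

\begin{proof}
We argue by induction on $a$, for all sequences of defects at once. We first find a graph $\Gamma$ with $\mad(\Gamma)\le2(a-1)+b$ such that $V_1,\dots,V_a$ are non-empty in every partition of $\Gamma$. For $a=1$, take $\Gamma=K_{b+1}$. For $a\ge2$, consider the sequence of $a-1$ defects all equal to $d_a$. For this sequence, $K_{b+1}$ with $F(v)=\{1,\dots,a-1\}$ for every $v$ is a bad $(a-1+\frac b2)$-sparse gadget. The induction hypothesis turns it into a suitable graph $\Gamma$.

Let $W$ be a bad $\mu$-sparse gadget. For every sequence $(x_1,\dots,x_a)$ of distinct vertices of $\Gamma$, add $1+d_1+\dots+d_a$ new copies of $W$. In each of these copies, join every vertex $v$ to all $x_i$ with $i\in F(v)$. Call the resulting graph $G$.

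Let $S\subseteq V(G)$. At most $\mu|S\cap V(\Gamma)|$ edges of $G[S]$ lie in $\Gamma$. For each copy $W'$, at most $\mu|S\cap V(W')|$ edges of $G[S]$ have an end in $W'$. Thus $\mad(G)\le2\mu$.

Suppose that $G$ has a partition, and choose $x_i\in V_i\cap V(\Gamma)$ for each $i$. Since $W$ is bad, every copy attached to $(x_1,\dots,x_a)$ contains, for some $i$, a neighbour of $x_i$ in $V_i$. There are at most $d_1+\dots+d_a$ such neighbours in total, a contradiction.
\end{proof}

The two parts of Theorem~\ref{t-sharp} now reduce to the construction of two gadgets.

\begin{lemm}\label{l-chain}
Let $n\ge1$, $L=n(d_1+1)+1$ and $\varepsilon=\frac{n}{(b+1)L}$. There is a bad $(a+\frac b2-\varepsilon)$-sparse gadget.
\end{lemm}

\begin{proof}
Take disjoint cliques $C_1,\dots,C_n$ on $b+1$ vertices, and a vertex $u_t\in C_t$ for each $t$. For $t\ge2$, join $u_{t-1}$ to every vertex of $C_t-u_t$. For each $t$, add $d_1$ new cliques on $b+1$ vertices, or $d_1+1$ of them if $t=n$, and join all their vertices to $u_t$. These are the \emph{pendant cliques} of $u_t$. Set $F(v)=\{1,\dots,a\}$ for $v\in C_1-u_1$, and $F(v)=\{2,\dots,a\}$ for every other vertex.

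Suppose that some partition avoids all the forbidden parts. Then every clique on $b+1$ vertices meets $V_1$, so $u_1\in V_1$. If $u_{t-1}\in V_1$, then it already has $d_1$ neighbours in $V_1$ in its pendant cliques. Hence $C_t-u_t$ misses $V_1$, and $u_t\in V_1$. By induction $u_n\in V_1$. But $u_n$ has $d_1+1$ neighbours in $V_1$ in its pendant cliques. So the gadget is bad.

Let $\mu=a+\frac b2-\varepsilon$. We split the edges in three steps.
\begin{enumerate}
\item Split evenly the edges inside each $C_t$ and inside each pendant clique. Every other edge has exactly one end among $u_1,\dots,u_n$; give it entirely to its other end. Each $u_t$ now has weight $a-1+\frac b2$, and all other vertices have weight $a+\frac b2$.
\item Each vertex of $C_t-u_t$ and each vertex of a pendant clique of $u_t$ passes $\varepsilon$ to $u_t$ along the edge between them. These vertices now have weight $\mu$. For $t<n$, the weight of $u_t$ is
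\[
a-1+\frac b2+\big(d_1(b+1)+b\big)\varepsilon=\mu-1+\frac{n(d_1+1)}{L}=\mu-\frac1L .
\]
The weight of $u_n$ is larger by $(b+1)\varepsilon=\frac nL$, so it is $\mu+\frac{n-1}{L}$.
\item For each $t\ge2$, pick $y_t\in C_t-u_t$. The vertex $u_t$ passes $\frac{t-1}{L}$ to $y_t$, and $y_t$ passes the same amount to $u_{t-1}$.
\end{enumerate}
All weights are now equal to $\mu$. No part is negative, because $\varepsilon$ and $\frac{t-1}L$ are less than $\frac nL<\frac12$.
\end{proof}

The second gadget is built on the closure of a complete tree, a standard example for defective colouring (see~\cite{HS,HW}).

\begin{lemm}\label{l-tree}
Suppose that $d_1=\dots=d_j=d$, where $1\le j\le\min(a,d)$. Let
\[
\gamma=\frac1d-\frac{j+1}{(d+1)^{j+1}-1}\qquad\text{and}\qquad\varepsilon=\frac{\gamma}{b+1}.
\]
There is a bad $(a+\frac b2-\varepsilon)$-sparse gadget.
\end{lemm}

\begin{proof}
Take the complete $(d+1)$-ary rooted tree of height $i$, whose leaves have height $0$, and join every vertex to all its ancestors. Call this graph $T_i$. It has $n_i=\frac{(d+1)^{i+1}-1}{d}$ vertices.

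The graph $T_i$ cannot be split into $i$ graphs of $\Delta_d$. This is clear for $i=0$. For $i\ge1$, the part containing the root must miss one of the $d+1$ copies of $T_{i-1}$ below the root, and induction applies.

To obtain the gadget, extend each vertex $z$ of $T_j$ to a clique on $b+1$ vertices by adding $b$ new vertices. Set $F(z)=\{j+1,\dots,a\}$ for $z\in V(T_j)$, and $F(v)=\{1,\dots,a\}$ for every new vertex $v$. In a partition that avoids the forbidden parts, all new vertices are in $B$. Then no vertex of $T_j$ is in $B$, so $V(T_j)\subseteq V_1\cup\dots\cup V_j$, which is impossible. Hence the gadget is bad.

For $0\le i\le j$, let
\[
c_i=\frac1d\Big(i+1-(j+1)\frac{n_i}{n_j}\Big).
\]
Then $c_0=\gamma$ and $c_j=0$. From $n_i=(d+1)n_{i-1}+1$ we get
\begin{equation}\label{e-rec}
c_i=(d+1)c_{i-1}+\gamma-i\qquad(1\le i\le j).
\end{equation}
The ratio $n_i/(i+1)$ is the mean of $1,d+1,\dots,(d+1)^i$, so it increases with $i$, and $c_i\ge0$. Moreover $c_i\le\frac jd\le1$ for $i<j$.

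Give each edge of $T_j$ entirely to its end of smaller height, and then let each vertex of height $i<j$ pass $c_i$ to its parent. A vertex of height $i$ has $j-i$ ancestors. By \eqref{e-rec} and $c_0=\gamma$, the parts of every vertex in the edges of $T_j$ add up to $j-\gamma$.

Split the remaining edges evenly, and let each new vertex pass $\varepsilon\le\frac12$ to the vertex of $T_j$ in its clique. Every new vertex has weight $a+\frac b2-\varepsilon$. Every vertex of $T_j$ has weight
\[
(a-j)+(j-\gamma)+\frac b2+b\varepsilon=a+\frac b2-\varepsilon .\qedhere
\]
\end{proof}

In both lemmas $\varepsilon\le1$, so Lemma~\ref{l-host} yields a bad graph $G$ with $\mad(G)\le2a+b-2\varepsilon$. In Lemma~\ref{l-chain}, $\varepsilon$ tends to $\frac1{(b+1)(d_1+1)}$ as $n$ grows, which gives Theorem~\ref{t-sharp}.1. Lemma~\ref{l-tree} gives Theorem~\ref{t-sharp}.2.

\end{document}
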